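\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dP}{\mathbf{P}}
\newcommand{\dD}{\mathbf{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Constrained Optimal Transport Duality]
{A Short Proof of the Constrained Optimal Transport Duality}
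\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The duality theorem of Ekren and Soner \cite{ES} determines the dual sets
for which an abstract transport problem, posed in the bidual of a Banach
lattice with an order unit, has no duality gap. A direct proof is given,
based on the fact that a closed ball of the bidual has a least element.
Sufficiency, necessity and dual attainment are all read off from one chain
of equivalences. The dual sets of the classical, the constrained and the
martingale measure problems are then identified by an error bound, without
the Krein--\v{S}mulian theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{s.introduction}

Let $\mu,\nu$ be probability measures on $\R^d$ and let $f$ be a bounded
continuous function on $\R^d\times\R^d$. By the duality that goes back to
Kantorovich \cite{Kan}, the largest value of $\int f\,d\eta$ among the
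couplings $\eta$ of $\mu$ and $\nu$ is the infimum of the constants $c$ for
which
$$
f(x,y)-c\le h(x)+g(y),\qquad \mu(h)=\nu(g)=0,
$$
holds with some bounded continuous $h,g$. So the dual problem asks how far
$f$ must be lowered in order to enter a given cone.

Ekren and Soner \cite{ES} study this question in the bidual of a Banach
lattice $\cX$ with an order unit $\e$. The couplings are replaced by a set
$\cQ$ of positive functionals of norm one, and the two problems become
$$
\dP(\fa;\cQ)=\sup_{\eta\in\cQ}\fa(\eta),\qquad
\dD(\fa;\fK)=\inf\{c\in\R\ :\ \fa-c\,\e\in\fK\}.
$$
Their main result, \cite[Theorem 4.1]{ES}, states that these values agree on
a closed subspace $\fL\subset\cX''$ exactly when the norm closure
$\overline{\fK}$ of $\fK$ consists of the elements of $\fL$ that are
non-positive on $\cQ$. It also gives a dual optimizer in $\overline{\fK}$.

We prove this result in full as Theorem \ref{t.main}. Since a closed ball of
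$\cX''$ has a least element, a downward closed set meets the ball if and
only if it contains that element. This turns the definition of the infimum
into the definition of the closure,
\begin{equation}
\label{e.intro}
\dD(\fa;\fK)\le c\quad\Longleftrightarrow\quad \fa-c\,\e\in\overline{\fK},
\end{equation}
and all three assertions follow at once. The proof in \cite{ES} first shows,
in Lemma 3.3 there, that $\dD$ is unchanged when $\fK$ is replaced by its
closure. It continues with weak duality, the construction of an optimizer
from a Cauchy sequence and a second optimization that closes the gap. The
converse is then argued separately. None of these steps is needed here.

The identity \eqref{e.intro} itself is not new. Up to signs, $\dD$ is the
risk measure of an acceptance set in the sense of Artzner, Delbaen, Eber and
Heath \cite{ADEH}. The shortest earlier route to the theorem that we know
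goes through that theory; see F\"ollmer and Schied \cite[Section 4.1]{FS}
and, for ordered spaces, Farkas, Koch-Medina and Munari
\cite[Lemma 2.5, Remark 2.6, Proposition 3.1]{FKM}. There one shows that
$\dD$ is finite, monotone and additive along $\e$, deduces that it is
continuous, and uses continuity to identify $\{\dD\le0\}$ with
$\overline{\fK}$. Hamel \cite{Ham} and Tammer and Weidner \cite{TW} work
instead with the closure in the direction $\e$, which then has to be
compared with the norm closure. The relation between $\dD$ and the distance
to $\fK$ is also familiar from the theory of downward sets of
Mart\'inez-Legaz, Rubinov and Singer \cite{MRS}. Our gain over this
literature is therefore one of economy and not a new principle. We obtain
\eqref{e.intro} directly, with no preliminary study of $\dD$ and no
auxiliary notion of closure, and observe that it contains the whole theorem.

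In applications one still has to describe the cone of elements that are
non-positive on $\cQ$. In \cite{ES} this is done by proving that a candidate
cone is weak$^*$ closed, using the closed range theorem, uniform bounds on
decompositions and the Krein--\v{S}mulian theorem. We shorten this step as
well. By Proposition \ref{p.lower}, it is enough to move each positive
functional onto the constraint set at a cost proportional to its violation
of the constraints. Explicit corrections then give the descriptions of the
dual elements in Propositions 5.4, 6.3 and 7.2 of \cite{ES}.

Such estimates are error bounds in the sense of Hoffman \cite{Hof}, and
their link with duality is well known \cite{BT}. The passage from an error
bound to a multiplier is the standard exact penalty argument
\cite{Cla}. Our correction of the marginals adapts the rounding procedure of
Altschuler, Weed and Rigollet \cite{AWR} to finitely additive measures. Dual
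optimizers in a bidual were obtained earlier from the Hahn--Banach theorem
by Beiglb\"ock, L\'eonard and Schachermayer \cite{BLS}.

Sections \ref{s.pre} and \ref{s.setup} fix the notation, and Subsection
\ref{ss.main} proves the main theorem. Nothing after that subsection is used
in its proof. Subsection \ref{ss.lower} gives the error bound criterion,
which is applied to the three examples in Sections \ref{s.ot}, \ref{s.cot}
and \ref{s.mart}.

\section{Preliminaries}
\label{s.pre}

Throughout, $\cX$ is a Banach lattice whose norm comes from an order unit
$\e$,
$$
\|f\|=\inf\{c\ge0\ :\ -c\,\e\le f\le c\,\e\}.
$$
The dual $\cX'$ and the bidual $\cX''$ carry the dual orders. Thus
$\fa\le\fb$ in $\cX''$ means that $\fa(\eta)\le\fb(\eta)$ for all $\eta$ in
the positive cone $\cX'_+$. We write $\cX''_-$ for the negative cone of
$\cX''$, and keep the symbol $\e$ for the canonical image of $\e$ in
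$\cX''$. A bar denotes the norm closure.

By the definition of the norm, $\|\e\|\le1$ and $\|\eta\|=\eta(\e)$ for
$\eta\in\cX'_+$. Hence $\|\fz-\fb\|\le\eps$ in $\cX''$ implies
$\fz(\eta)\ge\fb(\eta)-\eps\,\eta(\e)$ for all $\eta\in\cX'_+$. In other
words,
\begin{equation}
\label{e.ball}
\fb-\eps\,\e\ \text{ is the least element of }\
B(\fb,\eps):=\{\fz\in\cX''\ :\ \|\fz-\fb\|\le\eps\}.
\end{equation}

\section{Abstract Problem}
\label{s.setup}

Let $\cQ$ be a non-empty subset of
$\partial B'_+:=\{\eta\in\cX'_+ : \eta(\e)=1\}$. The primal value of
$\fa\in\cX''$ and the polar cone of $\cQ$ are
$$
\dP(\fa;\cQ):=\sup_{\eta\in\cQ}\fa(\eta),\qquad
\fK_\cQ:=\{\fz\in\cX''\ :\ \fz(\eta)\le0\ \ \forall\,\eta\in\cQ\}.
$$
Let $\fL$ be a closed subspace of $\cX''$ that contains $\e$. We call
$\fK\subset\fL$ a \emph{lower set} of $\fL$ if
$$
\fz\in\fK,\quad \fb\in\fL,\quad \fb\le\fz
\qquad\Longrightarrow\qquad \fb\in\fK .
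$$
For such a set, the dual value of $\fa\in\fL$ is
$$
\dD(\fa;\fK):=\inf\{c\in\R\ :\ \fa-c\,\e\in\fK\}\in[-\infty,\infty].
$$
These are the definitions of \cite{ES}. It is further assumed there that
$\fK$ is a cone and that $\cQ$ is the part of $\partial B'_+$ annihilating a
closed subspace of $\cX$. We need neither assumption.

\section{Duality}
\label{s.dual}

\subsection{Main Duality}
\label{ss.main}

\begin{thm}[\textbf{Duality}; {\cite[Theorem 4.1]{ES}}]
\label{t.main}
Let $\cQ\subset\partial B'_+$ be non-empty, let $\fL$ be a closed subspace
of $\cX''$ containing $\e$, and let $\fK$ be a lower set of $\fL$. Then
\begin{equation}
\label{e.dual}
\dP(\fa;\cQ)=\dD(\fa;\fK),\qquad\forall\ \fa\in\fL,
\end{equation}
if and only if $\overline{\fK}=\fK_\cQ\cap\fL$. Moreover, whenever
$\dD(\fa;\fK)$ is finite, and in particular for every $\fa\in\fL$ when
\eqref{e.dual} holds, there is $\fz_\fa\in\overline{\fK}$ with
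$$
\dD(\fa;\fK)\,\e+\fz_\fa=\fa .
$$
\end{thm}

\begin{proof}
Let $\fa\in\fL$ and $c\in\R$. Then
\begin{align*}
\dD(\fa;\fK)\le c
&\iff \fa-c\,\e-\eps\,\e\in\fK\ \text{ for all }\eps>0\\
&\iff \fK\text{ meets }B(\fa-c\,\e,\eps)\ \text{ for all }\eps>0\\
&\iff \fa-c\,\e\in\overline{\fK}.
\end{align*}
The first line is the definition of the infimum, because $\fK$ is a lower
set and $\e\ge0$. The second follows from \eqref{e.ball}, again because
$\fK$ is a lower set. On the primal side, $\eta(\e)=1$ for $\eta\in\cQ$, so
$$
\dP(\fa;\cQ)\le c\iff \fa-c\,\e\in\fK_\cQ\cap\fL .
$$
Thus $\overline{\fK}=\fK_\cQ\cap\fL$ implies \eqref{e.dual}. The choice
$c=0$ gives the converse. The choice $c=\dD(\fa;\fK)$ gives the attainment,
and under \eqref{e.dual} this number is finite since
$|\dP(\fa;\cQ)|\le\|\fa\|$.
\end{proof}

\begin{rem}
Attainment holds even when \eqref{e.dual} fails. Indeed, if $\fz\in\fK$ and
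$\fb\in\fL\setminus\fK$, then \eqref{e.ball} gives
$-\|\fa-\fb\|\le\dD(\fa;\fK)\le\|\fa-\fz\|$. The only other cases are
$\fK=\emptyset$ and $\fK=\fL$, where $\dD$ is identically $+\infty$ or
$-\infty$ and the attainment formula has no meaning.
\qed
\end{rem}

\subsection{Duality with Lower Subspaces}
\label{ss.lower}

We turn to the description of $\fK_\cQ$ when $\cQ$ is given by linear
constraints. Let $R$ be a bounded linear map of $\cX'$ \emph{onto} a Banach
space $E$, and set
$$
\cC:=\ker R\cap\cX'_+,\qquad
\cQ:=\ker R\cap\partial B'_+,\qquad
\fH:=\{\fg\circ R\ :\ \fg\in E'\}.
$$
By the open mapping theorem, $R$ induces an isomorphism of $\cX'/\ker R$
with $E$. Hence $\fH$ is the annihilator $(\ker R)^\perp$ of $\ker R$ in
$\cX''$.

We use the Hahn--Banach theorem in its algebraic form: if $p$ is a
real-valued sublinear function on a vector space, then a linear functional
that is dominated by $p$ on a subspace has a linear extension that is
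dominated by $p$ everywhere.

\begin{prp}
\label{p.lower}
Suppose that $\cQ$ is non-empty and that, for some constant $\kappa\ge0$,
\begin{equation}
\label{e.error}
\operatorname{dist}(\eta,\cC)\le\kappa\,\|R\eta\|,
\qquad\forall\ \eta\in\cX'_+.
\end{equation}
Then $\fK_\cQ=\fH+\cX''_-$. In particular, for every $\fa\in\cX''$,
\begin{equation}
\label{e.min}
\dP(\fa;\cQ)=\min\{c\in\R\ :\ \exists\ \fg\in E'\
\text{ such that }\ c\,\e+\fg\circ R\ge\fa\}.
\end{equation}
\end{prp}

\begin{proof}
Clearly $\fH+\cX''_-\subset\fK_\cQ$. Let $\fz\in\fK_\cQ$ and put
$M:=\kappa\|\fz\|$. The elements of $\cC$ are non-negative multiples of
elements of $\cQ$, so $\fz$ is non-positive on $\cC$. Therefore
$$
\fz(\eta)\le\|\fz\|\operatorname{dist}(\eta,\cC)\le M\|R\eta\|,
\qquad\forall\ \eta\in\cX'_+.
$$
It follows that
$$
p(u):=\inf_{\eta\in\cX'_+}\big[\,M\|u+R\eta\|-\fz(\eta)\,\big],
\qquad u\in E,
$$
satisfies $|p(u)|\le M\|u\|$. It is sublinear because $\cX'_+$ is a convex
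cone. By Hahn--Banach there is a linear $\fg\le p$. Then $\fg\in E'$, and
$-\fg(R\eta)\le p(-R\eta)\le-\fz(\eta)$ for all $\eta\in\cX'_+$. Hence
$\fz\le\fg\circ R$, which proves the first claim. Theorem \ref{t.main}, with
$\fL=\cX''$ and the closed set $\fK=\fK_\cQ$, now gives \eqref{e.min}.
\end{proof}

\section{Classical Optimal Transport}
\label{s.ot}

\subsection{Set-up}

Let $\mu,\nu$ be Borel probability measures on closed sets
$X,Y\subset\R^d$. Take $\cX=C_b(X\times Y)$ with $\e=\one$. The marginals
$\eta_x\in C_b(X)'$ and $\eta_y\in C_b(Y)'$ of $\eta\in\cX'$ are its
restrictions to the functions of one variable. For $\fb\in C_b(X)''$ and
$\fc\in C_b(Y)''$, put $(\fb\oplus\fc)(\eta):=\fb(\eta_x)+\fc(\eta_y)$.

For $\sigma\in C_b(X)'$ with $0\le\sigma\le\mu$ and any $\beta\in C_b(Y)'$,
define $\sigma\times\beta\in\cX'$ by
$$
(\sigma\times\beta)(f):=\beta\big(y\mapsto\sigma(f(\cdot,y))\big).
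$$
The inner function is bounded, and it is continuous by dominated convergence
because $|\sigma(h)|\le\mu(|h|)$. The marginals of $\sigma\times\beta$ are
$\beta(\one)\sigma$ and $\sigma(\one)\beta$. Products whose second factor
lies between $0$ and $\nu$ are defined symmetrically.

Let $E_{ot}$ be the space of pairs $(\alpha,\beta)\in C_b(X)'\times C_b(Y)'$
with $\alpha(\one)=\beta(\one)=0$, normed by $\|\alpha\|+\|\beta\|$, and set
$$
R_{ot}\eta:=\big(\eta_x-\eta(\one)\mu,\ \eta_y-\eta(\one)\nu\big).
$$
This map is onto $E_{ot}$, as it sends $\alpha\times\nu+\mu\times\beta$ to
$(\alpha,\beta)$. Let $\cC_{ot},\cQ_{ot},\fH_{ot}$ be the corresponding sets
of Subsection \ref{ss.lower}. Then $\cQ_{ot}$ is the set of positive
functionals with marginals $\mu$ and $\nu$, and it contains $\mu\times\nu$.

\subsection{Duality in the Bidual}

\begin{lem}
\label{l.round}
For every $\eta\in\cX'_+$ there is $\eta_0\in\cC_{ot}$ with
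$\|\eta-\eta_0\|\le\|R_{ot}\eta\|$.
\end{lem}

\begin{proof}
By scaling we may assume that $\eta(\one)=1$. It suffices to find
$\tilde\eta\ge0$ with marginals $\mu$ and $\eta_y$ such that
$\|\eta-\tilde\eta\|\le\|\eta_x-\mu\|$, since the second marginal can then
be corrected in the same way.

The excess $\tau:=(\eta_x-\mu)^+$ and the deficit $\sigma:=(\mu-\eta_x)^+$
have the same mass $\delta=\|\eta_x-\mu\|/2$. If $\delta=0$, take
$\tilde\eta=\eta$. Otherwise, note that $0\le\tau\le\eta_x$, so that
$\tau(h)\le\eta_x(h^+)$ for $h\in C_b(X)$. By Hahn--Banach, $\tau$ extends
to a linear functional $\theta$ on $\cX$ with $\theta(f)\le\eta(f^+)$.
Applying this to $\pm f$ with $f\ge0$ gives $0\le\theta\le\eta$. Since
$0\le\sigma\le\mu$, we may set
$$
\tilde\eta:=\eta-\theta+\delta^{-1}\,\sigma\times\theta_y\ \ge 0 .
$$
Its marginals are $\eta_x-\tau+\sigma=\mu$ and $\eta_y$, and
$\|\eta-\tilde\eta\|\le2\delta$.
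\end{proof}

\begin{prp}[{\cite[Proposition 5.4]{ES}}]
\label{p.ot}
We have
$$
\fH_{ot}=\{\fb\oplus\fc\ :\ \fb(\mu)=\fc(\nu)=0\},\qquad
\fK_{\cQ_{ot}}=\fH_{ot}+\cX''_-,
$$
and the duality \eqref{e.min} holds with $R=R_{ot}$.
\end{prp}

\begin{proof}
Each such $\fb\oplus\fc$ vanishes on $\ker R_{ot}$. Conversely,
$\fg\circ R_{ot}=\fb\oplus\fc$ with
$\fb(\alpha):=\fg(\alpha-\alpha(\one)\mu,0)$ and
$\fc(\beta):=\fg(0,\beta-\beta(\one)\nu)$. The remaining claims follow from
Proposition \ref{p.lower}, since Lemma \ref{l.round} gives \eqref{e.error}
with $\kappa=1$.
\end{proof}

\section{Constrained Optimal Transport}
\label{s.cot}

We keep the setting of Section \ref{s.ot} and fix $f_1,\ldots,f_N\in\cX$.
Set $\cC_0:=\cC_{ot}$, $\cC_k:=\{\eta\in\cC_{k-1} : \eta(f_k)=0\}$ and
$\cQ_k:=\cC_k\cap\partial B'_+$. The following hypothesis is Assumption 6.1
of \cite{ES}.

\begin{asm}
\label{a.cot}
For each $k=1,\ldots,N$, the map $\eta\mapsto\eta(f_k)$ takes both strictly
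positive and strictly negative values on $\cQ_{k-1}$.
\end{asm}

Define $R_{cot}\eta:=(R_{ot}\eta,\eta(f_1),\ldots,\eta(f_N))$, with values
in $E_{ot}\times\R^N$ under the sum norm, and let
$\fH_{cot}:=(\ker R_{cot})^\perp$. We regard each $f_k$ also as an element
of $\cX''$.

\begin{prp}[{\cite[Proposition 6.3]{ES}}]
\label{p.cot}
Under Assumption \ref{a.cot},
$$
\fH_{cot}=\fH_{ot}+\operatorname{span}\{f_1,\ldots,f_N\},\qquad
\fK_{\cQ_N}=\fH_{cot}+\cX''_-,
$$
and the duality \eqref{e.min} holds with $R=R_{cot}$.
\end{prp}

\begin{proof}
Choose $\theta_k,\theta_k'\in\cC_{k-1}$ with $\theta_k(f_k)=1$ and
$\theta_k'(f_k)=-1$. A multiple of $\theta_N+\theta_N'$ lies in $\cQ_N$, so
this set is non-empty. The vectors $R_{cot}\theta_k$ form a triangular basis
of $\{0\}\times\R^N$. Hence $R_{cot}$ is onto, which gives the formula for
$\fH_{cot}$.

It remains to check \eqref{e.error}. Given $\eta\ge0$, take $\eta_0$ from
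Lemma \ref{l.round} and set
$$
t_k:=\eta_{k-1}(f_k),\qquad
\eta_k:=\eta_{k-1}+t_k^-\,\theta_k+t_k^+\,\theta_k'\ \in\cC_k,
\qquad k=1,\ldots,N.
$$
Since $|t_k|\le\|R_{cot}\eta\|+\|f_k\|\,\|\eta-\eta_{k-1}\|$, induction on
$k$ gives $\|\eta-\eta_k\|\le\kappa_k\|R_{cot}\eta\|$ with constants
$\kappa_k$ that do not depend on $\eta$. Now apply Proposition
\ref{p.lower}.
\end{proof}

\section{Martingale Measures and Super-martingales}
\label{s.mart}

Set $w(x):=1+|x|$ and $\e(x,y):=w(x)+w(y)$. Let $\cX$ be the space of
continuous functions $f$ on $\R^d\times\R^d$ for which $f/\e$ is bounded.
Define a bounded operator $T:C_b(\R^d;\R^d)\to\cX$ by
$$
(T\gamma)(x,y):=\gamma(x)\cdot(x-y),
$$
and let $T'$ and $T''$ be its adjoint and second adjoint. In the terminology
of \cite{ES}, the elements of $\cM:=\ker T'$ are the martingale measures. An
element of $\cX''$ is a \emph{martingale} if it vanishes on $\cM$, and a
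\emph{super-martingale} if it is non-positive on $\cM\cap\cX'_+$.

\begin{prp}[{\cite[Proposition 7.2]{ES}}]
\label{p.mart}
The martingales form the range of $T''$. The super-martingales are exactly
the elements of $\cX''$ that lie below a martingale.
\end{prp}

\begin{proof}
We apply Subsection \ref{ss.lower} with $R=T'$ and $E=C_b(\R^d;\R^d)'$, so
that $\fH$ is the range of $T''$. The set $\cQ$ contains
$\frac12\delta_{(0,0)}$. Let $u_1,\ldots,u_d$ be the standard basis of
$\R^d$, and put
$$
(S_i^\pm f)(x):=\frac{f\big(x,\,x\pm w(x)u_i\big)}{w(x)},\qquad f\in\cX .
$$
These are positive operators from $\cX$ to $C_b(\R^d)$, with
$S_i^\pm\e\le3$ and $S_i^\pm T\gamma=\mp\gamma_i$. Given $\rho\in E$, write
$\rho(\gamma)=\sum_i\rho_i(\gamma_i)$, where $\rho_i\in C_b(\R^d)'$ and
$\|\rho_i\|\le\|\rho\|$. Then
$$
\theta_\rho:=\sum_{i=1}^d\big(\rho_i^+\circ S_i^+ +\rho_i^-\circ S_i^-\big)
$$
is positive, $T'\theta_\rho=-\rho$ and
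$\|\theta_\rho\|=\theta_\rho(\e)\le3d\,\|\rho\|$. In particular, $T'$ is
onto. For $\eta\ge0$ and $\rho=T'\eta$ we have $\eta+\theta_\rho\in\cC$, so
\eqref{e.error} holds with $\kappa=3d$. Proposition \ref{p.lower} completes
the proof.
\end{proof}

\begin{rem}
When the marginal and the martingale constraints are imposed together,
Theorem \ref{t.main} still applies. However, the conclusion of Proposition
\ref{p.lower} can then fail, as Example 8.4 of \cite{ES} shows.
\qed
\end{rem}

\end{document}
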